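\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand\id{\operatorname{id}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\vect{\operatorname{Vec}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\FPdim{\operatorname{FPdim}}
\newcommand\rk{\operatorname{rk}}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\T{\mathcal T}
\newcommand\Z{\mathcal Z}
\newcommand\PP{\mathcal P}
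\newcommand\one{\mathbf 1}

\begin{document}

\title[Irreducible degrees that are powers of a prime]{Semisimple Hopf
algebras and fusion categories whose irreducible degrees are powers of a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $p$ be a prime number. We describe all fusion
categories in which the dimension of every simple object is a power of $p$,
or more generally of $\sqrt p$. They are the categories of bimodules over an
algebra of $p$-power dimension in a graded extension of a fusion category of
$p$-power dimension. No braiding is assumed, and the global dimension is
unrestricted. It follows that these categories are weakly
group-theoretical; in particular, so is every semisimple Hopf algebra whose
irreducible degrees are powers of $p$.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is assumed to be algebraically closed and of
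characteristic zero.

A central question on the structure of semisimple Hopf algebras is due to
Etingof, Nikshych and Ostrik \cite[Question 2]{ENO2}. It asks whether every
such Hopf algebra, and more generally every fusion category of integer
dimension, is \emph{weakly group-theoretical}, that is, Morita equivalent to
a category built from $\vect$ by successive graded extensions. The answer is
positive when the global dimension is $p^aq^b$ \cite{DGNO1, ENO2}. Much less
is known when the hypothesis concerns the \emph{irreducible degrees}, that
is, the dimensions of the simple objects.

For finite groups, a basic result of this kind goes back to Isaacs and
Passman: the irreducible degrees are powers of a prime $p$ if and only if
the group has an abelian normal $p$-complement \cite[Theorem 6.9]{Is1}. The
corresponding problem for Hopf algebras and fusion categories has been
solved in special cases. Kac algebras with degrees $1$ and $2$ were studied
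by Izumi and Kosaki \cite{IK}, and semisimple Hopf algebras with these
degrees are weakly group-theoretical by work of Bichon, Natale and Plavnik
\cite{BN, NP}. For \emph{braided} categories whose degrees are powers of a
prime, there are solvability theorems in \cite{NP, Na2}, and an
It\^o-Michler type theorem in the braided setting was recently obtained by
Burciu \cite{Bu}.

The braided results cannot be transferred to the general case through the
Drinfeld center, which does not inherit the hypothesis: all simple objects
of $\vect_G$ are invertible, while its center contains $\Rep G$. As far as
we know, the problem was open even for Hopf algebras whose only degrees are
$1$ and an odd prime.

\medbreak In this paper we solve the problem for arbitrary fusion
categories. We say that $\C$ \emph{has $p$-power degrees} if $(\FPdim X)^2$
is a power of $p$ for every simple object $X$. Examples are the
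Tambara-Yamagami categories over an abelian $p$-group, and the
group-theoretical categories $\C(G, \omega, P, \alpha)$, where $P$ is a
$p$-subgroup of an arbitrary finite group $G$. Our main result is the
following.

\begin{theorem}\label{main} A fusion category $\C$ has $p$-power degrees if
and only if it is equivalent to a category of bimodules ${}_R\D_R$, where
\begin{enumerate}
\item $\D = \bigoplus_{g \in \Gamma}\D_g$ is a fusion category faithfully
graded by a finite group $\Gamma$, such that $\FPdim \D_1$ is a power of
$p$,
\item $R$ is a connected separable algebra in $\D$ such that $\FPdim R$ is a
power of $p$.
\end{enumerate}
If moreover $\C$ is integral, then $\D_1$ can be chosen pointed, with an
abelian group of invertible objects. \end{theorem}

Theorem \ref{main} is proved in Section \ref{classification}. Since a fusion
category of prime power dimension is nilpotent, it answers the question of
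\cite{ENO2} for this class; the general question is not settled here.

\begin{corollary}\label{wgt} A fusion category with $p$-power degrees is
weakly group-theoretical. \end{corollary}

\medbreak Our starting point is an argument of Natale \cite[Sections 4 and
5]{Na1} on Hopf algebras whose group-like elements have index $2$. Following
\cite{NR}, she reads off the stabilizer $G[X]$ of a simple object from
$X \otimes X^*$. She then shows that all non-invertible simple objects have
the same stabilizer, which is an abelian normal subgroup, and recognizes it
as the trivial component of a grading. Dually, this gives a cocentral
extension and an equivariantization.

With $p$-power degrees the stabilizers are still nontrivial, but they vary
with $X$, and there need not be any grading on $\C$. We use them to factor
every simple object into Morita equivalences of dimension $\sqrt p$. The
role of the common stabilizer is taken by a canonical \'etale algebra in the
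center, which we select by the average rank of stabilizers. To prove that it
does not depend on choices, we adapt Alperin's induction on Sylow
intersections \cite{Al}. The argument requires an inequality for finite
groups, Proposition \ref{sylow}. Its proof uses a theorem of Guralnick and
Magaard \cite{GM}, and at this single point our results depend on the
classification of finite simple groups.

\medbreak Section \ref{prels} collects the facts on Morita equivalence and
\'etale algebras that we need. Stabilizers of simple objects are studied in
Section \ref{stabilizers}, and the canonical extension of an \'etale algebra
is constructed in Section \ref{thin}. These are combined in Section
\ref{classification}, and Section \ref{hopf} gives the consequences for Hopf
algebras. The inequality for finite groups is proved in an appendix, which
is independent of the other sections.

\medbreak \noindent \textbf{Conventions and notation.} Our general
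references are \cite{EGNO, DGNO2, DMNO}. The Frobenius-Perron dimension of
an object $X$ is written $d(X)$, and $1$ counts as a power of $p$. The
centralizer of a fusion subcategory $\E$ of a braided category is $\E'$. For
a finite group $G$, we write $O_p(G)$ for its largest normal $p$-subgroup
and $G_x$ for the stabilizer of a point $x$. The minimal number of
generators of an abelian $p$-group $U$ is $\rk U$.

\section{\'Etale algebras in the center}\label{prels}

In this section $\C$ is a fusion category of integer dimension
$n = \FPdim \C$. Let $\Z$ be its Drinfeld center and $F: \Z \to \C$ the
forgetful functor.

\subsection{Morita equivalence}\label{morita}
For connected separable algebras $u, v$ in $\C$, let $\C_{uv}$ be the
category of $(u, v)$-bimodules, and put $\C_u = \C_{uu}$. The unit algebra
is denoted by $o$, so that $\C_o = \C$. The relative tensor products
$\C_{uv} \times \C_{vw} \to \C_{uw}$ are all written $\otimes$, and duality
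interchanges $\C_{uv}$ and $\C_{vu}$.

We recall some standard facts; see \cite[Chapter 7]{EGNO}. The
Frobenius-Perron dimensions of the fusion categories $\C_u$ extend to an
additive and multiplicative function $d$ on all the $\C_{uv}$, with
$d(X^*) = d(X)$. If $X \in \C_{uv}$ is simple, then $R = X \otimes X^*$ is a
connected separable algebra in $\C_u$; in particular $d(X) \geq 1$.
Tensoring with $X$ identifies $\C_{vw}$ with the category of left
$R$-modules in $\C_{uw}$, and $\C_v$ is equivalent to the category of
$R$-bimodules in $\C_u$. Every connected separable algebra in $\C_u$ arises
in this way.

\medbreak The center of $\C_u$ is identified with $\Z$. The forgetful
functors $F_u: \Z \to \C_u$ come with half-braidings
$$\sigma_X: F_u(A) \otimes X \to X \otimes F_v(A), \qquad A \in \Z, \ X \in
\C_{uv},$$ which are natural and compatible with tensor products. Let $L_u$
be the image of $\one$ under the right adjoint of $F_u$. It is a Lagrangian
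algebra, and every Lagrangian algebra in $\Z$ is of this form
\cite[Section 4.2]{DMNO}. By adjunction, algebra maps $A \to L_u$ correspond
to algebra maps $F_u(A) \to \one$. There is an isomorphism of algebras in
$\C$
\begin{equation}\label{full-center} F(L_u) \simeq \prod_X X \otimes X^*,
\end{equation}
where $X$ runs over the simple objects of $\C_{ou}$; see \cite{Da, Sh}.

We also use \cite[Theorem 4.10]{DMNO}: a fusion subcategory
$\T \subseteq \C_u$ determines a connected \'etale subalgebra of $L_u$, of
dimension $n/\FPdim \T$, whose structure map to $\one \in \C_u$ commutes
with $\sigma_X$ for all $X \in \T$.

\subsection{Galois extensions}\label{galois}
From now on, \emph{\'etale algebra} means a connected, commutative,
separable algebra in $\Z$. Such an algebra $A$ has no nonzero proper ideals.
Its local modules form a non-degenerate braided fusion category $\Z_A^0$ of
dimension $(n/d(A))^2$, Witt equivalent to $\Z$. The connected \'etale
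algebras in $\Z_A^0$ are the \'etale algebras containing $A$. See
\cite[Sections 3 and 5]{DMNO}.

Let $B$ be an \'etale algebra. The group $\Aut B$ is finite, since distinct
automorphisms give distinct maps of separable algebras $B \otimes B \to B$
in the fusion category of $B$-modules. For $G \leq \Aut B$, the algebra
$A = B^G$ is \'etale, being the internal End of $B$ in the semisimple
$\Z$-module category of $G$-equivariant $B$-modules. By a theorem of
Kirillov \cite[Section 2]{Ki}, $B$ is the regular algebra of a Tannakian
subcategory $\Rep G \subseteq \Z_A^0$. We then call $A \subseteq B$ a
\emph{Galois extension} with group $G$. Conversely, every Tannakian
subcategory of $\Z_A^0$ gives a Galois extension of $A$, unique up to
isomorphism over $A$.

We have $d(B) = |G|\,d(A)$. Hence $G$ contains every automorphism of $B$
that fixes $A$, and $G/N$ acts faithfully on $B^N$ for every normal subgroup
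$N$ of $G$. The extension $A \subseteq B^N$ corresponds to $\Rep G/N$.

The functor $-\otimes_A B: (\Rep G)' \to \Z_B^0$ is the
de-equivariantization functor \cite[Section 4]{DGNO2}. It is a faithful
braided tensor functor that sends $\Rep G$ to $\vect$. The group $G$ acts on
$\Z_B^0$ by braided autoequivalences, and it permutes transitively the
simple constituents of the image of any simple object. On $\Rep G$, the
functor $-\otimes_A B^N$ is restriction to $\Rep N \subseteq \Z^0_{B^N}$.

\subsection{Components of an \'etale algebra}
Let $A$ be an \'etale algebra. The braiding $c_{M, N}$ of $\Z$ is the
half-braiding of $M$. By naturality,
\begin{equation}\label{natural} c_{M, N}(\id \otimes y) = y \otimes \id,
\qquad y \in \Hom_{\C}(\one, F(N)). \end{equation}
It follows that the semisimple algebra $\Hom_{\C}(\one, F(A))$ is central in
$F(A)$. Let $\pi(A)$ be the set of its primitive idempotents. Then $F(A)$ is
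the product of the connected separable algebras $F(A)e$, $e \in \pi(A)$. We
define a probability measure on $\pi(A)$ by
$$\mu(e) = d(F(A)e)/d(A).$$ It is invariant under $\Aut A$.

\begin{lemma}\label{component} Let $e \in \pi(A)$ and $M, N \in \Z_A^0$.

\emph{(i)} $d(F(M)e) = \mu(e)\, d(F(M))$.

\emph{(ii)} If $M$ and $N$ are invertible in $\Z_A^0$, and both $F(M)e$ and
$F(N)e$ contain $\one$, then $M$ and $N$ centralize each other. \end{lemma}

\begin{proof} Since $M$ is local, its left $A$-action is obtained from the
right one by composing with $c_{A, M}$, and also by composing with
$c_{M, A}^{-1}$. By \eqref{natural}, the second description shows that the
left and right actions of $e$ on $F(M)$ agree. Hence $\Phi(M) = F(M)e$
defines a tensor functor from $\Z_A^0$ to the fusion category of
$F(A)e$-bimodules in $\C$. It preserves Frobenius-Perron dimensions, which
gives (i).

The first description shows that a nonzero map $x: \one \to F(M)e$ extends
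to a bimodule map $F(A)e \to \Phi(M)$. The same holds for a nonzero map
$y: \one \to F(N)e$. Therefore $x \otimes y$ has nonzero image in
$\Phi(M \otimes_A N)$. By \eqref{natural}, this image is fixed by the double
braiding of $M$ and $N$. As the double braiding is a scalar, (ii) follows.
\end{proof}

An inclusion $A \subseteq B$ induces a map $\pi(B) \to \pi(A)$, which
preserves the measure by Lemma \ref{component} (i). If $A = B^G$, then
$\Hom(\one, F(A)) = \Hom(\one, F(B))^G$, so $\pi(A) = \pi(B)/G$. Hence, for
$f \in \pi(B)$ with image $e \in \pi(A)$,
\begin{equation}\label{orbit} d(F(B)f) = |G_f|\, d(F(A)e). \end{equation}

\section{Stabilizers of simple objects}\label{stabilizers}

We say that $\C_{uv}$ has $p$-power degrees if $d(X)^2$ is a power of $p$
for all its simple objects $X$. This condition is symmetric in $u$ and $v$.
A simple object $\rho \in \C_{uv}$ will be called \emph{elementary} if
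either $\rho \otimes \rho^* \simeq \one$, or
$\rho \otimes \rho^* \simeq \bigoplus_{i = 0}^{p-1}a^i$ for an invertible
object $a \in \C_u$ of order $p$.

\begin{lemma}\label{step} Let $\rho \in \C_{uv}$ be elementary. If $\C_{uw}$
has $p$-power degrees, then so does $\C_{vw}$. \end{lemma}

\begin{proof} We may assume that $R = \rho \otimes \rho^*$ is not $\one$.
Then $R$ is a twisted group algebra of $\langle a \rangle$. Let
$Y \in \C_{vw}$ be simple, and choose a simple $W \in \C_{uw}$ such that $Y$
is a constituent of $\rho^* \otimes W$. We have
$\End(\rho^* \otimes W) \simeq \Hom(W, R \otimes W)$.

If $a \otimes W \not\simeq W$, this space is one-dimensional, and
$d(Y)^2 = p\,d(W)^2$. Otherwise it is a twisted group algebra of a cyclic
group of order $p$, hence isomorphic to $k^p$. Then $\rho^* \otimes W$ has
$p$ simple constituents. The image of each one under $\rho \otimes -$
contains $W$, and the sum of these images is $W^{\oplus p}$. Thus
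$\rho \otimes Y \simeq W$ and $d(Y)^2 = d(W)^2/p$. This is a power of $p$
because $d(Y) \geq 1$. \end{proof}

\begin{proposition}\label{factor} Suppose that $\C_u$ has $p$-power degrees.
Let $X \in \C_{uv}$ be a simple object such that $d(X)^2$ is a power of $p$.
Then $X$ is a tensor product of elementary objects, and $\C_{uv}$ and $\C_v$
have $p$-power degrees. \end{proposition}

\begin{proof} The second claim follows from the first by Lemma \ref{step}.
We prove the first by induction on $d(X)$. If $d(X) = 1$, then $X$ is
elementary, so assume $d(X) > 1$.

Let $G[X]$ be the group of invertible objects $g \in \C_u$ with
$g \otimes X \simeq X$. As in \cite[Section 4]{Na1}, write
$$X \otimes X^* \simeq \bigoplus_{g \in G[X]} g \ \oplus
\bigoplus_{d(W) > 1} m_W W,$$ where $W$ runs over the non-invertible simple
objects of $\C_u$. Taking dimensions modulo $\sqrt p$ in
$\mathbb Z[\sqrt p]$, we find that $p$ divides $|G[X]|$.

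Choose $a \in G[X]$ of order $p$. The internal End of $X$, relative to the
fusion subcategory generated by $a$, is a connected separable algebra
$R = \bigoplus_i a^i$ acting on $X$. By Subsection \ref{morita},
$X \simeq \rho \otimes Y$, where $\rho \in \C_{uw}$ satisfies
$\rho \otimes \rho^* \simeq R$, and $Y \in \C_{wv}$ is simple with
$d(Y)^2 = d(X)^2/p$. By Lemma \ref{step}, applied twice, $\C_w$ has
$p$-power degrees. Hence the inductive assumption applies to $Y$.
\end{proof}

\medbreak \emph{Until the proof of Theorem \ref{main}, we assume that $\C$
has $p$-power degrees.}

Call $u$ \emph{admissible} if $d(X)^2$ is a power of $p$ for some simple
$X \in \C_{ou}$. In this case $\C_{ou}$ and $\C_u$ have $p$-power degrees,
by Proposition \ref{factor}. If $u$ is admissible and $\C_{uv}$ contains an
elementary object, then $v$ is admissible, by Lemma \ref{step}.

\begin{definition} We denote by $\PP$ the class of \'etale algebras $A$ such
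that $n/d(A)$ and all the numbers $d(F(A)e)$, $e \in \pi(A)$, are powers of
$p$. \end{definition}

By \eqref{full-center}, $L_u \in \PP$ if and only if $u$ is admissible.

\begin{lemma}\label{tower} Let $A \subseteq B$ be \'etale algebras such that
$n/d(A)$ is a power of $p$. Then there is a chain
$B = B_0 \supset B_1 \supset \dots \supset B_m = A$ in which each step is a
Galois extension with group of order $p$. Moreover, $A \in \PP$ if and only
if $B \in \PP$. \end{lemma}

\begin{proof} Suppose $A \neq B$. The fusion subcategory of $\Z_A^0$
generated by $B$ is nontrivial and its dimension is a power of $p$. Hence it
has a faithful $\mathbb Z_p$-grading \cite[Theorem 8.28]{ENO}. The induced
grading on the algebra $B$ is nontrivial, so it gives an automorphism of $B$
of order $p$ that fixes $A$. Take $B_1$ to be its fixed algebra and repeat.

The last claim follows by applying \eqref{orbit} to each step, since the
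numbers in the definition of $\PP$ are at least $1$. \end{proof}

\begin{lemma}\label{p-stab} Let $B \in \PP$. The stabilizer in $\Aut B$ of
every point $f \in \pi(B)$ is a $p$-group. \end{lemma}

\begin{proof} By \eqref{orbit}, its order divides $d(F(B)f)$ in the ring of
algebraic integers. \end{proof}

Let $A \in \Z$ and $X \in \C_{uv}$. We say that $X$ \emph{intertwines} the
maps $\epsilon: F_u(A) \to \one$ and $\epsilon': F_v(A) \to \one$ if
\begin{equation}\label{intertwine} (\id_X \otimes \epsilon')\,\sigma_X =
\epsilon \otimes \id_X. \end{equation}
This property passes to subobjects of $A$. If $Y$ intertwines $\epsilon'$
and $\epsilon''$ as well, then $X \otimes Y$ intertwines $\epsilon$ and
$\epsilon''$.

\begin{lemma}\label{edge} Let $u$ be admissible and let $\rho \in \C_{uv}$
be elementary. There exist $A \in \PP$ and algebra embeddings $A \to L_u$,
$A \to L_v$, such that $\rho$ intertwines the corresponding maps
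$F_u(A) \to \one$, $F_v(A) \to \one$. \end{lemma}

\begin{proof} The algebra $R = \rho \otimes \rho^*$ generates a fusion
subcategory of $\C_u$ of dimension $1$ or $p$. Let $A \subseteq L_u$ be the
associated \'etale subalgebra, with structure map
$\epsilon: F_u(A) \to \one$. Then $A \in \PP$, by Lemma \ref{tower}.

Identify $\C_v$ with the category of $R$-bimodules in $\C_u$. Then
$\rho = R$, and $F_v(A) = F_u(A) \otimes R$, with left action defined by the
half-braiding. Since $\epsilon$ commutes with $\sigma_R$, the map
$\epsilon' = \epsilon \otimes \id_R: F_v(A) \to R$ is a map of algebras in
$\C_v$. It satisfies \eqref{intertwine} by construction. The corresponding
algebra map $A \to L_v$ is injective, because $A$ has no nonzero proper
ideals. \end{proof}

\section{Thin Galois extensions}\label{thin}

An \'etale algebra need not have a largest Galois extension, because two
Tannakian subcategories need not centralize each other. In this section we
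single out a class of extensions for which a largest one exists.

Let $B$ be an \'etale algebra. For an elementary abelian $p$-subgroup $U$ of
$\Aut B$, put $$s_B(U) = \sum_{f \in \pi(B)} \mu(f) \rk U_f.$$

\begin{definition} A $p$-subgroup $H \leq \Aut B$ is \emph{thin} if
$s_B(U) < \frac12 \rk U$ for every nontrivial elementary abelian subgroup
$U \leq H$. In this case we also call thin the extension $B^H \subseteq B$
and the Tannakian subcategory $\Rep H \subseteq \Z^0_{B^H}$.
\end{definition}

Subgroups of a thin group are thin.

\begin{lemma}\label{extension} Let $G \leq \Aut B$, let $N$ be a normal
subgroup of $G$, and let $H$ be a $p$-subgroup of $G$. If
$H \cap N \leq \Aut B$ and $HN/N \leq \Aut B^N$ are thin, then $H$ is thin.
\end{lemma}

\begin{proof} Let $1 \neq U \leq H$ be elementary abelian. If
$f \in \pi(B)$ has image $e \in \pi(B^N)$, then $U_f/(U \cap N)_f$ embeds in
$(UN/N)_e$. Since $\pi(B) \to \pi(B^N)$ preserves the measure,
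$$s_B(U) \leq s_B(U \cap N) + s_{B^N}(UN/N) < \tfrac12 \rk U.$$ The last
inequality is strict because $U \cap N$ and $UN/N$ are not both trivial.
\end{proof}

\begin{proposition}\label{commute} Let $\E_1, \E_2$ be thin Tannakian
subcategories of $\Z_A^0$. Then they centralize each other, and they
generate a thin Tannakian subcategory. \end{proposition}

\begin{proof} Let $\E_0$ be the fusion subcategory generated by
$\E_1 \cap \E_2'$ and $\E_2 \cap \E_1'$. It is Tannakian and it centralizes
both $\E_1$ and $\E_2$. Let $A_0$ be its regular algebra and let
$\Psi = -\otimes_A A_0$.

For $i = 1, 2$, the categories $\E_0$ and $\E_i$ generate a Tannakian
subcategory $\Rep G_i$, with regular algebra $B_i$. Write
$\E_0 = \Rep G_i/N_i$ and $\E_i = \Rep G_i/M_i$, so that
$N_i \cap M_i = 1$. Since $G_i/M_i$ is thin, Lemma \ref{extension} shows
that $N_i$ is thin. Thus $A_0 \subseteq B_i$ is a thin extension with group
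$N_i$. Let $\overline\E_i = \Rep N_i \subseteq \Z^0_{A_0}$. Since $N_i$
embeds in $G_i/M_i$, the simple objects of $\overline\E_i$ are the
constituents of the objects $\Psi(X)$, $X \in \E_i$.

\medbreak We claim that $\overline\E_1 \cap \overline\E_2' = \vect$. Suppose
that $X \in \E_1$ is simple and that a constituent of $\Psi(X)$ centralizes
$\overline\E_2$. The Galois group of $A \subseteq A_0$ preserves
$\overline\E_2$ and is transitive on these constituents, so $\Psi(X)$
centralizes $\overline\E_2$. As $\Psi$ is faithful and braided, we get
$X \in \E_1 \cap \E_2' \subseteq \E_0$. Hence $\Psi(X) \in \vect$, which
proves the claim. In the same way,
$\overline\E_2 \cap \overline\E_1' = \vect$.

In particular $\overline\E_1 \cap \overline\E_2 = \vect$. Therefore, if
$Y_i \in \overline\E_i$ are simple, then $Y_1 \otimes Y_2$ is simple and the
double braiding on it is a scalar. This implies that $Y_1 \otimes Y_1^*$
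centralizes $\overline\E_2$ \cite[Section 8.22]{EGNO}. By the claim, $Y_1$
is invertible, and so is $Y_2$. Thus the groups $N_i$ are abelian, and the
double braiding is a perfect pairing between the groups
$\Lambda_i = \widehat{N_i}$ of invertible objects of $\overline\E_i$. Let
$r = \rk N_1 = \rk N_2$.

\medbreak Fix $e \in \pi(A_0)$, and let $N_i(e)$ be the common stabilizer in
$N_i$ of the points of $\pi(B_i)$ over $e$. The space
$\Hom(\one, F(B_i)e)$ is the algebra of functions on $N_i/N_i(e)$, and
$B_i = \bigoplus_{\lambda \in \Lambda_i}\lambda$. Hence
$$\Lambda_i(e) := \{\lambda \in \Lambda_i: \Hom(\one, F(\lambda)e) \neq
0\}$$ is the annihilator of $N_i(e)$, and
$\rk \Lambda_i/\Lambda_i(e) = \rk N_i(e)$. By Lemma \ref{component} (ii),
$\Lambda_1(e)$ and $\Lambda_2(e)$ are orthogonal. So $\Lambda_2(e)$ embeds
in the dual of $\Lambda_1/\Lambda_1(e)$, and
\begin{equation}\label{ranks} r \leq \rk \Lambda_2(e) + \rk
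\Lambda_2/\Lambda_2(e) \leq \rk N_1(e) + \rk N_2(e). \end{equation}

Let $U_i$ be the subgroup of elements of order dividing $p$ in $N_i$. It has
rank $r$, and $U_i \cap N_i(e)$ has the same rank as $N_i(e)$. Averaging
\eqref{ranks} over $e$, we obtain $r \leq s_{B_1}(U_1) + s_{B_2}(U_2)$.
Since $N_1$ and $N_2$ are thin, this forces $r = 0$. Therefore
$\E_1 \subseteq \E_0 \subseteq \E_2'$.

\medbreak Finally, $\E_1$ and $\E_2$ now generate a Tannakian subcategory
$\Rep G$, with $\E_i = \Rep G/H_i$ and $H_1 \cap H_2 = 1$. By Lemma
\ref{extension} with $N = H_2$, the group $H_1$ is thin. By the same lemma
with $N = H_1$, so is $G$. \end{proof}

By Proposition \ref{commute}, $\Z_A^0$ has a largest thin Tannakian
subcategory. We call its regular algebra the \emph{thin closure} of $A$, and
denote it by $K(A)$. It is unique up to isomorphism over $A$, and every thin
extension of $A$ embeds in it over $A$. Every isomorphism of \'etale
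algebras extends to an isomorphism of their thin closures.

\begin{lemma}\label{closure} If $A \subseteq B$ is a thin extension, then
$K(B)$ is a thin closure of $A$. \end{lemma}

\begin{proof} The automorphisms of $B$ over $A$ extend to $K(B)$. Their
extensions form a $p$-group with fixed algebra $A$, and this group is thin
by Lemma \ref{extension}. Hence $K(B)$ embeds in $K(A)$ over $A$. Then $B$
is the fixed algebra of a subgroup of the Galois group of
$A \subseteq K(A)$. So $B \subseteq K(A)$ is thin, and
$d(K(A)) \leq d(K(B))$. \end{proof}

\begin{proposition}\label{radical} Let $A \subseteq B$ belong to $\PP$, and
suppose that $O_p(\Aut B) = 1$. Then $K(B)$ is a thin closure of $A$.
\end{proposition}

\begin{proof} Put $K = K(B)$, $\Gamma = \Aut K$ and $O = O_p(\Gamma)$, and
write $B = K^Q$. We first show that every $p$-subgroup of $\Gamma$ is thin.

Since the automorphisms of $B$ extend to $K$, we have
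$\Aut B \simeq N_{\Gamma}(Q)/Q$. The group $N_{OQ}(Q) = N_O(Q)Q$ is a normal
$p$-subgroup of $N_{\Gamma}(Q)$, so it equals $Q$. A proper subgroup of a
$p$-group is not self-normalizing, hence $O \leq Q$. In particular $O$ is
thin.

By Lemma \ref{tower}, $K^O \in \PP$. By Lemma \ref{p-stab}, the stabilizers
for the action of $\Gamma/O$ on $\pi(K^O)$ are $p$-groups. As
$O_p(\Gamma/O) = 1$, Proposition \ref{sylow} in the Appendix shows that all
$p$-subgroups of $\Gamma/O$ are thin. By Lemma \ref{extension}, so are all
$p$-subgroups of $\Gamma$.

\medbreak Lemma \ref{closure}, applied to $B \subseteq K$, shows that $K$ is
its own thin closure. Let $B = B_0 \supset \dots \supset B_m = A$ be a chain
as in Lemma \ref{tower}, and assume that $K$ is a thin closure of $B_i$. The
automorphisms of $B_i$ over $B_{i+1}$ extend to $K$, so $B_{i+1}$ is the
fixed algebra of a $p$-subgroup of $\Gamma$. Thus $B_{i+1} \subseteq K$ is
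thin, and $K$ is a thin closure of $B_{i+1}$, by Lemma \ref{closure}. The
proposition follows by induction on $i$. \end{proof}

\section{Classification}\label{classification}

Call $A \in \PP$ \emph{minimal} if no proper subalgebra of $A$ belongs to
$\PP$. Every algebra in $\PP$ contains a minimal one.

For an \'etale algebra $K$ we write $K^{\natural} = K^{\Aut K}$. Note that
$K(A)^{\natural} \subseteq A$. Note also that any two isomorphisms
$K \to K'$ agree on $K^{\natural}$.

\begin{proposition}\label{alperin} Let $u$ be admissible and let
$A, A' \subseteq L_u$ be minimal. There is an isomorphism $K(A) \to K(A')$
whose restriction $K(A)^{\natural} \to K(A')^{\natural}$ commutes with the
inclusions in $L_u$. \end{proposition}

\begin{proof} Write $A \sim A'$ if the conclusion holds. This is an
equivalence relation on the minimal subalgebras of $L_u$. Suppose it has
more than one class. Choose an \'etale subalgebra $B \subseteq L_u$ of least
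dimension that contains two inequivalent ones, $A$ and $A'$. Then
$B \in \PP$, by Lemma \ref{tower}. Let $O = O_p(\Aut B)$.

If $O = 1$, then $K(B)$ is a thin closure of both $A$ and $A'$, by
Proposition \ref{radical}. The identity of $K(B)$ shows that $A \sim A'$, a
contradiction.

Hence $O \neq 1$. By Lemma \ref{tower}, the fixed algebra of any
$p$-subgroup of $\Aut B$ belongs to $\PP$. In particular $B$ is not minimal,
so $A \neq B$. By the same lemma, $A \subseteq B^H$ for a subgroup $H$ of
order $p$. Choose a minimal subalgebra $A_1 \subseteq B^{HO}$. Since $A$ and
$A_1$ lie in $B^H \neq B$, we have $A \sim A_1$. Likewise $A' \sim A_1'$ for
some minimal $A_1' \subseteq B^O$. But $A_1$ and $A_1'$ both lie in
$B^O \neq B$, so $A_1 \sim A_1'$. Thus $A \sim A'$, again a contradiction.
\end{proof}

\begin{proposition}\label{tannakian} There exists $K \in \PP$ with
$K^{\natural} = \one$. \end{proposition}

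\begin{proof} Let $K$ be the thin closure of a minimal subalgebra of $L_o$.
It belongs to $\PP$, by Lemma \ref{tower}.

Let $\mathcal V$ be the class of admissible $u$ such that $K(A) \simeq K$
for a minimal subalgebra $A \subseteq L_u$. Thus $o \in \mathcal V$. For
$u \in \mathcal V$, the composition
$$K^{\natural} \simeq K(A)^{\natural} \subseteq A \subseteq L_u$$ does not
depend on the isomorphism $K \simeq K(A)$. By Proposition \ref{alperin}, it
does not depend on $A$ either. Let
$\epsilon_u: F_u(K^{\natural}) \to \one$ be the corresponding algebra map.

Suppose that $u \in \mathcal V$ and that $\rho \in \C_{uv}$ is elementary.
Choose a minimal subalgebra $A$ of the algebra given by Lemma \ref{edge}. It
embeds in both $L_u$ and $L_v$. Hence $v \in \mathcal V$, and both
$\epsilon_u$ and $\epsilon_v$ can be computed from $A$. By Lemma \ref{edge},
$\rho$ intertwines $\epsilon_u$ and $\epsilon_v$.

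Now let $X \in \C = \C_{oo}$ be simple. By Proposition \ref{factor}, $X$ is
a tensor product of elementary objects. Therefore $X$ intertwines
$\epsilon_o$ with itself. This says that $\epsilon_o$ commutes with all
half-braidings, so it is an algebra map $K^{\natural} \to \one$ in $\Z$.
Since $K^{\natural}$ has no nonzero proper ideals, $K^{\natural} = \one$.
\end{proof}

Such an algebra $K$ is the regular algebra of a Tannakian subcategory
$\Rep \Gamma \subseteq \Z$, where $\Gamma = \Aut K$ and $n/|\Gamma|$ is a
power of $p$. The next lemma is a special case of Natale's description of
the core of a weakly group-theoretical braided category \cite{Na3}. We
include a direct proof.

\begin{lemma}\label{pointed} Suppose that $\C$ is integral, and choose $K$
as in Proposition \ref{tannakian} with $d(K)$ maximal. Then $\B = \Z_K^0$ is
pointed. \end{lemma}

\begin{proof} Let $K'$ be the regular algebra of a $\Gamma$-stable Tannakian
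subcategory of $\B$. The elements of $\Gamma$ extend to $K'$, so
$K'^{\natural} = \one$. Also $K' \in \PP$, and therefore $K' = K$. Thus $\B$
has no nontrivial $\Gamma$-stable Tannakian subcategory.

The adjoint subcategory $\B_{\ad}$ centralizes all invertible objects, so
its pointed part is symmetric. The maximal Tannakian subcategory of this
pointed part is $\Gamma$-stable and has index at most $2$. Hence $\B_{\ad}$
has at most two invertible objects.

The category $\B_{\ad}$ is integral of $p$-power dimension, so its degrees
are powers of $p$ \cite[Corollary 5.3]{GN}. If it were not pointed, then
$p^2$ would divide its dimension, and hence also its number of invertible
objects. This is impossible, so $\B_{\ad}$ is pointed of dimension at most
$2$. Then $d(X)^2 \leq 2$ for every simple $X \in \B$, and $d(X) = 1$ by
integrality. \end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Suppose that $\C$ has $p$-power
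degrees. Let $K$ be as in Proposition \ref{tannakian}, with $d(K)$ maximal,
and let $\Gamma = \Aut K$. The category $\Z_K^0$ has trivial Witt class, so
it contains a Lagrangian algebra \cite[Section 5]{DMNO}. That is,
$K \subseteq L_u$ for some $u$. Put $\D = \C_u$.

By Lemma \ref{tower}, $L_u \in \PP$, so $u$ is admissible. For any simple
$X \in \C_{uo}$, the algebra $R = X \otimes X^*$ in $\D$ has $p$-power
dimension, and $\C \simeq {}_R\D_R$.

Let $V \in \Rep \Gamma \subseteq \Z$. The space
$\Hom(F_u(V), \one) \simeq \Hom(V, L_u)$ contains $\Hom(V, K)$, which has
dimension $d(V)$. Hence $F_u$ maps $\Rep \Gamma$ to $\vect$. By
\cite[Proposition 2.9]{ENO2}, this implies that $\D$ has a faithful
$\Gamma$-grading and that the center of $\D_1$ is equivalent to $\Z_K^0$.
Moreover $\FPdim \D_1 = n/|\Gamma|$ is a power of $p$. If $\C$ is integral,
the center of $\D_1$ is pointed, by Lemma \ref{pointed}. As the forgetful
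functor is surjective, $\D_1$ is then pointed, with an abelian group of
invertible objects.

\medbreak Conversely, let $\D$ and $R$ satisfy (1) and (2). Then $\D$ is
nilpotent and $\D_{\ad} \subseteq \D_1$. In a nilpotent fusion category,
$d(X)^2$ divides the dimension of the adjoint subcategory for every simple
$X$ \cite[Corollary 5.3]{GN}. So $\D$ has $p$-power degrees. Proposition
\ref{factor}, applied to $\D$ and to $R$ regarded as a right $R$-module,
shows that ${}_R\D_R$ has $p$-power degrees. \end{proof}

\section{Semisimple Hopf algebras with prime power degrees}\label{hopf}

We now apply the above to $\C = \Rep H$, whose center is the representation
category of the Drinfeld double $D(H)$.

\begin{theorem} Let $H$ be a semisimple Hopf algebra such that the dimension
of every simple $H$-module is a power of $p$. Then:
\begin{enumerate}
\item $\Rep H$ is Morita equivalent to a graded extension of
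$\vect_{\Lambda}^{\omega}$, for an abelian $p$-group $\Lambda$ and a
$3$-cocycle $\omega$. In particular, $H$ is weakly group-theoretical.
\item $D(H)$ has a quotient Hopf algebra that is a twist of a group algebra
$k\Gamma$, where $\dim H/|\Gamma|$ is a power of $p$.
\item If $p^2$ does not divide $\dim H$, then $H$ is group-theoretical.
\end{enumerate} \end{theorem}

\begin{proof} Part (1) is Theorem \ref{main}. Part (2) follows from
Proposition \ref{tannakian}, because fusion subcategories of $\Rep D(H)$
correspond to quotient Hopf algebras. For (3), let $X$ be a simple object of
the integral category $\D$ given by (1). Then $X \otimes X^*$ is a sum of
distinct elements of $\Lambda$, so $d(X)^2$ divides $|\Lambda| \leq p$.
Hence $d(X) = 1$, and $\D$ is pointed. \end{proof}

\begin{examples} The conclusion of Corollary \ref{wgt} cannot be replaced by
group-theoretical or by solvable, even if the only degrees are $1$ and $p$.

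(1) For odd $p$, a Tambara-Yamagami category attached to an anisotropic form
on $\mathbb Z_p \times \mathbb Z_p$ has degrees $1$ and $p$, and it is not
group-theoretical \cite{nik, GNN}.

(2) The bicrossed product $k^{\mathbb A_4} \# k\mathbb Z_5$, attached to the
exact factorization $\mathbb A_5 = \mathbb A_4\mathbb Z_5$, has degrees $1$
and $5$. Its representation category is Morita equivalent to
$\vect_{\mathbb A_5}$, so it is not solvable. \end{examples}

\section{Appendix: Intersections with Sylow subgroups}

This Appendix is devoted to the inequality used in Proposition
\ref{radical}.

\begin{proposition}\label{sylow} Let $G$ be a finite group with
$O_p(G) = 1$. Suppose that $G$ acts on a finite set $\Omega$, preserving a
probability measure $\mu$, and that all stabilizers are $p$-groups. Then
every nontrivial elementary abelian $p$-subgroup $U$ of $G$ satisfies
$$\sum_{x \in \Omega}\mu(x) \rk U_x < \tfrac12 \rk U.$$ \end{proposition}

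We need the almost simple case of the theorem of Guralnick and Magaard
\cite[Theorem 1]{GM}; see also \cite{BG}.

\begin{theorem}[\cite{GM}]\label{gm} Let $G$ be an almost simple primitive
permutation group in which a nontrivial element fixes more than half of the
points. Then, up to permutation isomorphism, one of the following holds:
\begin{enumerate}
\item $G$ is $\mathbb A_m$ or $\mathbb S_m$, $m \geq 5$, acting on the
subsets of size $\ell$, where $1 \leq \ell < m/2$;
\item $G$ has socle $\Omega^{\pm}_{2m}(2)$, $m \geq 3$, and it acts on the
singular or on the nonsingular points of the natural module;
\item $G = O_{2m+1}(2) \simeq Sp_{2m}(2)$, $m \geq 3$, acting on the points
of the symplectic module or on the cosets of $O^{\pm}_{2m}(2)$.
\end{enumerate} \end{theorem}

\begin{proof}[Proof of Proposition \ref{sylow}] Let $s(G, U)$ be the average
of $\rk (U \cap P)$ over the Sylow $p$-subgroups $P$ of $G$. For any
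$p$-subgroup $V$, Sylow's theorem gives
\begin{equation}\label{average} \frac{1}{|G|}\sum_{g \in G} \rk(U \cap
gVg^{-1}) \leq s(G, U). \end{equation}
Since $\mu$ is invariant, it is enough to show that
$s(G, U) < \frac12 \rk U$. Take a counterexample with $|G| + |U|$ minimal,
and put $r = \rk U$.

\medbreak \emph{Step 1. $U$ lies in a unique maximal subgroup $M$, and
$U \leq O_p(M)$.}

Let $U \leq H < G$. Put $U_0 = U \cap O_p(H)$, and denote images in
$H/O_p(H)$ by a bar. For every Sylow $p$-subgroup $P$ of $G$,
$$\rk(U \cap P) \leq \rk(U_0 \cap P) + \rk(\overline U \cap \overline{H \cap
P}).$$ Averaging over $P$, and using \eqref{average} in $\overline H$, we
get $s(G, U) \leq s(G, U_0) + s(\overline H, \overline U)$. If
$\overline U \neq 1$, the right hand side is less than $r/2$, by minimality.
Hence $U \leq O_p(H)$.

Thus $U$ is subnormal in every proper subgroup containing it. It is not
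subnormal in $G$, since $O_p(G) = 1$. By Wielandt's zipper lemma
\cite[Theorem 2.9]{Is2}, these two facts imply that $U$ lies in a unique
maximal subgroup. This proves Step 1.

\medbreak As $O_p(M) \neq 1$, the subgroup $M$ is self-normalizing. As
$O_p(G) = 1$, no element of order $p$ is central. Therefore
\begin{equation}\label{unique} \langle U, gUg^{-1} \rangle = G \quad (g
\notin M), \qquad C_G(a) \leq M \quad (1 \neq a \in U). \end{equation}
Moreover $U$ has exactly one fixed point on $G/M$, so
$[G: M] \geq p+1 \geq 3$. Fix a Sylow $p$-subgroup $P$ of $G$ containing
$U$. Then $P \leq M$.

\medbreak \emph{Step 2. We have $r \geq 2$, and $Z(P)$ fixes more than half
of the points of $G/M$.}

If $U \leq gPg^{-1}$, then $g \in M$. So this happens for at most one third
of the elements $g \in G$, which excludes $r = 1$. Let $t$ be the proportion
of elements $g$ with $U \cap gPg^{-1} \neq 1$. Then
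$r/2 \leq s(G, U) \leq (r-1)t + \frac13$, so $t > \frac12$. For such an
element $g$, the group $gZ(P)g^{-1}$ centralizes a nontrivial element of
$U$. By \eqref{unique} it lies in $M$; that is, $Z(P)$ fixes $g^{-1}M$.

\medbreak \emph{Step 3. $G$ is almost simple and acts faithfully on $G/M$.}

Let $N$ be the kernel of this action. Then
$[U, N] \leq O_p(M) \cap N \leq O_p(N) = 1$. By \eqref{unique}, $N$ is
central, so its order is prime to $p$. Hence $O_p(G/N) = 1$ and
$s(G, U) \leq s(G/N, UN/N)$. By minimality, $N = 1$.

Let $S$ be a minimal normal subgroup of $G$. Then $S \not\leq M$, so
$G = SU$. If $p$ did not divide $|S|$, then, $U$ being noncyclic, $S$ would
be generated by the centralizers $C_S(a)$, $1 \neq a \in U$
\cite[Theorem 6.21]{Is2}. This contradicts \eqref{unique}. Since $S$ is not
a $p$-group, it is a direct product of nonabelian simple groups
$S_1, \dots, S_j$ of order divisible by $p$, permuted transitively by $U$.

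Suppose $j > 1$, and let $a \in U$ move $S_1$. The elements
$\prod_{i = 0}^{p-1}a^ixa^{-i}$, $x \in S_1$, lie in $C_G(a) \leq M$, and
they induce all inner automorphisms of $S_1$. Hence $M \cap S_1$ is normal
in $S_1$. It contains $P \cap S_1 \neq 1$, so $S_1 \leq M$ and $S \leq M$, a
contradiction. Thus $S$ is simple. Its centralizer is normal in $G$ and
embeds in the $p$-group $G/S$, so it is trivial. This proves Step 3.

\medbreak \emph{Step 4. None of the cases of Theorem \ref{gm} occurs.}

Choose $z \in Z(P) \cap S$ of order $p$. By Step 2, it fixes more than half
of the points of $G/M$, so Theorem \ref{gm} applies.

In case (1), the stabilizer in $G$ of any proper nonempty $U$-invariant
subset of $\{1, \dots, m\}$ lies in $M$. Hence $U$ has exactly two orbits,
of sizes $\ell$ and $m - \ell$. On each of them $M$ induces at least the
alternating group, and $O_p(M)$ is transitive. So both sizes are powers of
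$p$ and at most $4$. This gives $p = 2$ and $(m, \ell) = (5, 1)$ or
$(6, 2)$. Then $z$ is a double transposition, which fixes $1$ of the $5$
points, or $3$ of the $15$ pairs. This is a contradiction.

In cases (2) and (3), suppose first that $M$ is $Sp_{2m-2}(2)$,
$\mathbb Z_2 \times Sp_{2m-2}(2)$ or $O^{\pm}_{2m}(2)$. Then
$|O_p(M)| \leq 2$, which contradicts $r \geq 2$. Otherwise $M$ is the
parabolic subgroup fixing a singular vector $v$; in the symplectic module,
every nonzero vector counts as singular. Then $p = 2$, and $O_2(M)$ acts
trivially on $v^{\perp}/\langle v \rangle$. Choose $g \in G$ such that
$gv \neq v$ is orthogonal to $v$. Both $U$ and $gUg^{-1}$ preserve the plane
spanned by $v$ and $gv$, so they generate a proper subgroup of $G$. This
contradicts \eqref{unique} and completes the proof. \end{proof}

\end{document}
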